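# A short proof of the Gerencsér–Singh theorem on finite differences for stochastic Allen–Cahn equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerencsér and Singh proved that the explicit finite difference scheme for one-dimensional stochastic Allen–Cahn-type equations converges almost surely, in negative Besov norms, at a rate arbitrarily close to 1. We give a short, self-contained proof based on one Fourier computation, Taylor's formula and Gronwall's lemma. It needs no stochastic sewing, Girsanov transform, discrete Besov calculus or a priori estimate for the scheme. It applies to every $C^2$ nonlinearity for which the solution exists, and it reduces the loss $n^\varepsilon$ in the original theorem to $\sqrt{\log n}$.

## 1. Introduction

### Setting

Let $\xi$ be space-time white noise on $[0,\infty)\times\mathbb T$, where $\mathbb T=\mathbb R/\mathbb Z$, and consider
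$$\partial_tu=\Delta u+F(u)+\xi,\qquad u_0=\psi .$$
Put $e_l(x)=e^{2\pi ilx}$, $\mu_l=4\pi^2l^2$, $p_t=\sum_{l\in\mathbb Z}e^{-\mu_lt}e_l$ and $P_tf=p_t*f$. A *solution* is an almost surely continuous random field on $[0,1]\times\mathbb T$ satisfying
$$u_t=P_t\psi+\int_0^tP_{t-s}F(u_s)\,ds+O_t,\qquad O_t(x)=\int_0^t\!\!\int_{\mathbb T}p_{t-s}(x-y)\,\xi(ds,dy).\tag{1}$$
In [GS], $F$ is a polynomial of odd degree at least 3 with negative leading coefficient. Existence and uniqueness are then classical (see e.g. [DZ, Ch. 7]).

Fix $c\in(0,1/4)$. For $n\in\mathbb N$ let
$$a=\tfrac1{2n},\qquad h=ca^2,\qquad \Pi_n=a\mathbb Z/\mathbb Z,\qquad \Lambda_n=h\mathbb Z\cap[0,1],\qquad K=\{-n,\dots,n-1\}.$$
The scheme is given by $u^n_0=\psi$ on $\Pi_n$ and
$$u^n_{t+h}(x)=Qu^n_t(x)+hF(u^n_t(x))+a^{-1}\xi\big([t,t+h]\times[x,x+a]\big).\tag{2}$$
Here $Q=I+h\Delta_n$, with $\Delta_n$ the three-point Laplacian. That is,
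$$Qf(x)=(1-2c)f(x)+cf(x+a)+cf(x-a).$$

Let $\langle f,g\rangle_n=a\sum_{x\in\Pi_n}f(x)\overline{g(x)}$, with norm $\|\cdot\|_n$. Functions on $\mathbb T$ are restricted to $\Pi_n$ when needed. The $e_k$, $k\in K$, form an orthonormal basis for this inner product, and
$$Qe_k=q_ke_k,\qquad q_k=1-4c\sin^2(\pi ka).$$

The norm of $B^\theta_{\infty,\infty}(\Pi_n)$ used in [GS] is
$$\|f\|_{B^\theta}=\sup_{j\ge0}\,\max_{x\in\Pi_n}2^{j\theta}|\langle f,\Phi_{j,x}\rangle_n|,\qquad \Phi_{j,x}(y)=\sum_{k\in K}\chi_j(k)e_k(y-x).$$
The multipliers are $\chi_0(k)=\phi^0(\rho_0k/\rho_n)$ and $\chi_j(k)=\chi_0(2^{-j}k)-\chi_0(2^{1-j}k)$ for $j\ge1$. Here $\rho_n=n2^{-\lfloor\log_2n\rfloor}$, $\rho_0=\frac32-\varepsilon_0$ and $\varepsilon_0\in(0,\frac1{10})$. The function $\phi^0:\mathbb R\to[0,1]$ is smooth, even, supported in $[-1,1]$, and equal to 1 on $[-1+\varepsilon_0,1-\varepsilon_0]$.

Thus $|\chi_j|\le1$, $\chi_j(k)=0$ for $|k|>2^{j+1}$, and $\chi_j$ vanishes on $K$ when $2^j>2n$. The proof of the theorem uses only the following consequences:
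$$\|\Phi_{j,x}\|_n^2\le5\cdot2^j,\qquad\Phi_{j,x}=0\ \text{ if }2^j>2n.\tag{3}$$

### Result

**Theorem.** *Let $F\in C^2(\mathbb R)$, $\varepsilon\in(0,1/2)$ and $\psi\in C^{1-\varepsilon}(\mathbb T)$, and let $u$ be a solution. There is an almost surely finite random variable $\eta$ such that, for all $n\in\mathbb N$ and $\theta\in[-1/2,0]$,*
$$\max_{t\in\Lambda_n}\|u_t-u^n_t\|_{B^\theta}\le\eta\,n^{-1/2+\theta+\varepsilon}.$$

The main theorem of [GS] is the case where $F$ is a polynomial as above, $\theta\in(-1/2,0]$ and $\varepsilon<1/2+\theta$. In that range of parameters, Section 5 replaces $n^\varepsilon$ by $\sqrt{\log n}$.

### Previous work

Gyöngy [G2] proved the pointwise rate 1/2 for Lipschitz $F$. Butkovsky, Dareiotis and Gerencsér [BDG] obtained every rate below 1/2 for bounded measurable $F$. Davie and Gaines [DG] showed that the pointwise rate 1/2 is optimal. Gerencsér and Singh [GS] obtained rates up to 1 in negative norms and showed that this scheme cannot exceed rate 1.

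The proof in [GS] (I refer to the arXiv version) is the only one I know. The later papers [DGK1, DGK2, AGK] obtain higher rates for different schemes, which sample the stochastic convolution, and they also use stochastic sewing. Besides estimates for the linear equation, the proof in [GS] has three substantial parts:

1. A quadrature estimate comparing $F(u)$ with its values on the grid. This combines Girsanov's theorem with a result of [BDG] proved by stochastic sewing.
2. A calculus of discrete Besov spaces, including sampling inequalities, embeddings, paraproducts and Schauder estimates.
3. An a priori bound for the scheme with superlinear drift.

### What is new

The proof below needs none of these three parts. We regard $u^n$ as a step function and compare it with $u$ *at every point of $[0,1]\times\mathbb T$*.

Extension as a step function commutes with $F$, so no quadrature error arises. In exchange, the linear error must be estimated on translates of the grid, which only adds a phase factor to the Fourier computation. The nonlinear error is then integrated against the *continuous* heat kernel and linearised around the *exact* solution. No regularity of $u^n$ is required, which removes the second part. Finally, the nonlinear step is pathwise, so a cutoff of $F$ replaces the third part.

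Several ingredients are borrowed:

- Subtracting $O$ (the Da Prato–Debussche trick), bounding the linear error mode by mode, and pairing it with a Hölder function all come from [GS].
- Piecewise constant kernels appear in [G2].
- Negative norms are applied to temporal quadrature errors in [DGK1, DGK2].
- Localisation for almost sure rates goes back at least to [G1].
- Lemmas 1(a) and 2 are versions of estimates in [G2, BDG]. Both are proved here.

Beyond textbook analysis and probability, we use one classical fact [W, Ch. 3]: $O$ has a continuous version, and $\sup_{t\le1}\|O_t\|_{C^\gamma}<\infty$ almost surely for every $\gamma<1/2$.

**Conventions.** Put $\beta=1-\varepsilon\in(1/2,1)$, and fix $\alpha,\gamma$ with
$$\beta-\tfrac12<\alpha<\gamma<\tfrac12 .$$
The spaces $L^2$, $C^\gamma$ and $H^\sigma$ are taken on $\mathbb T$, with $\|g\|_{H^\sigma}^2=\sum_l(1+|l|)^{2\sigma}|\int_{\mathbb T}g\bar e_l|^2$. Constants in $\lesssim$ never depend on $n$ or on time, space or frequency variables. They are deterministic in Sections 2 and 3.

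## 2. The scheme as a step function

Write $\underline t=h\lfloor t/h\rfloor$ for times and $\underline x=a\lfloor x/a\rfloor$ for points, and set $u^n_t(x)=u^n_{\underline t}(\underline x)$. For $0\le s<t\le1$ put $m=(\underline t-\underline s)/h-1$ and
$$p^n_{t,s}(x,y)=\sum_{k\in K}q_k^m\,e_k(\underline y-\underline x)\quad\text{if }m\ge0,\qquad p^n_{t,s}=0\quad\text{if }m=-1.$$
For $m\ge0$ this is the real kernel of $Q^m$ with respect to $\langle\cdot,\cdot\rangle_n$. Iterating (2) therefore gives, for all $(t,x)\in[0,1]\times\mathbb T$,
$$u^n_t(x)=\Psi^n_t(x)+\int_0^t\!\!\int_{\mathbb T}p^n_{t,s}(x,y)F(u^n_s(y))\,dy\,ds+O^n_t(x),\tag{4}$$
where
$$\Psi^n_t(x)=(Q^{\underline t/h}\psi)(\underline x),\qquad O^n_t(x)=\int_0^t\!\!\int_{\mathbb T}p^n_{t,s}(x,y)\,\xi(ds,dy).$$
These integrals are finite sums over grid cells. So (4) is an algebraic identity, valid for every $F$ and every realisation of the noise increments.

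Define the kernel error and the linear error by
$$E_{t,s}(x,y)=p_{t-s}(x-y)-p^n_{t,s}(x,y),\qquad D^n=O-O^n.$$

**Lemma 1.**

(a) *For $0\le s<t\le1$ and $x\in\mathbb T$,*
$$\|E_{t,s}(x,\cdot)\|_{L^2}\lesssim a\,(t-s)^{-3/4}.$$

(b) *For $t\in[0,1]$, $z\in[0,a)$ and deterministic $\varphi:\Pi_n\to\mathbb C$,*
$$\mathbb E\,|\langle\varphi,D^n_t(\cdot+z)\rangle_n|^2\lesssim a^2\|\varphi\|_n^2 .$$

*The constants depend only on $c$.*

*Proof.* Fix $s<t$ and $z\in[0,a)$. Put $r=t-s$, and write $l\equiv k$ for congruence modulo $2n$. Since $\langle e_k,e_l\rangle_n=\mathbf 1_{l\equiv k}$, we have for $k\in K$
$$g_k(y):=\langle e_k,E_{t,s}(\cdot+z,y)\rangle_n=\sum_{l\equiv k}e^{-\mu_lr}e_l(y-z)-\mathbf 1_{m\ge0}\,q_k^me_k(\underline y).$$
Note that $g_k(y+a)=e_k(a)g_k(y)$. So the $g_k$ lie in distinct eigenspaces of a translation and are orthogonal in $L^2$. Consequently
$$\int_{\mathbb T}|\langle\varphi,E_{t,s}(\cdot+z,y)\rangle_n|^2\,dy=\sum_{k\in K}|\langle\varphi,e_k\rangle_n|^2\,\|g_k\|_{L^2}^2.\tag{5}$$

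We claim that
$$\|g_k\|_{L^2}^2\lesssim\sum_{l\equiv k}b_l(r),\qquad\text{where } b_l(r)=\min(1,a^2l^2)\,e^{-l^2r}.\tag{6}$$
The terms of $g_k$ with $l\ne k$ have $a|l|\ge1/2$, so their sum obeys this bound by Parseval's identity. It remains to bound
$$d(y)=e^{-\mu_kr}e_k(y-z)-\mathbf 1_{m\ge0}\,q_k^me_k(\underline y).$$

If $m=-1$, then $r<h$. Since $n\le k+2n<3n$, we get $|d|^2\le1\lesssim b_{k+2n}(r)$.

If $m\ge0$, then $mh\le r\le(m+2)h$. Both $q_k$ and $e^{-\mu_kh}$ equal $1-\mu_kh$ up to an error $\lesssim a^4k^4$. Both lie in $[0,e^{-16k^2h}]$, because $c<1/4$ and $|\sin(\pi ka)|\ge2a|k|$. Inserting $e^{-\mu_kmh}$ and using $k^2h\le1$, we obtain
$$|e^{-\mu_kr}-q_k^m|\lesssim(hk^2+ma^4k^4)\,e^{-16k^2(m-1)h}\lesssim a^2k^2(1+k^2r)\,e^{-16k^2r}\lesssim a|k|\,e^{-k^2r}.$$
Also $|e_k(y-z)-e_k(\underline y)|\le2\pi a|k|$. Hence $|d|^2\lesssim b_k(r)$, which proves (6).

For (a), take $z=x-\underline x$ and $\varphi=a^{-1}\mathbf 1_{\{\underline x\}}$, so that $|\langle\varphi,e_k\rangle_n|=1$. Then (5) and (6) give
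$$\|E_{t,s}(x,\cdot)\|_{L^2}^2\lesssim a^2\sum_{l\in\mathbb Z}l^2e^{-l^2r}\lesssim a^2r^{-3/2}.$$

For (b), Itô's isometry shows that the expectation is the integral of (5) over $s\in[0,t]$. The claim follows because, by (6),
$$\int_0^t\|g_k\|_{L^2}^2\,ds\lesssim\sum_{l\equiv k}\int_0^1b_l(r)\,dr\le a^2+\sum_{l\equiv k,\ l\ne k}l^{-2}\lesssim a^2.\qquad\square$$

The initial condition is handled by Lindeberg's replacement argument.

**Lemma 2.** $\ \sup_{t\le1}\|P_t\psi-\Psi^n_t\|_\infty\lesssim a^\beta$.

*Proof.* On $C(\mathbb T)$, both $Q$ and $P_h$ are convolutions with centred probability laws of variance $2h$ and third absolute moment $\lesssim a^3$. Hölder continuity and Taylor's formula give, respectively,
$$\|(Q-P_h)\psi\|_\infty\lesssim a^\beta,\qquad\|(Q-P_h)f\|_\infty\lesssim a^3\|f'''\|_\infty .$$
The third derivative of the Gaussian density has integral zero, so $\|(P_r\psi)'''\|_\infty\lesssim r^{(\beta-3)/2}$ by scaling. Now
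$$Q^N-P_{Nh}=\sum_{j=0}^{N-1}Q^{N-1-j}(Q-P_h)P_{jh},$$
and $Q$ is a contraction in the supremum norm. Since $\beta<1$,
$$\|Q^N\psi-P_{Nh}\psi\|_\infty\lesssim a^\beta+a^3\sum_{j\ge1}(jh)^{(\beta-3)/2}\lesssim a^\beta$$
uniformly in $N$. Finally, $|P_t\psi(x)-P_{\underline t}\psi(\underline x)|\lesssim h^{\beta/2}+a^\beta\lesssim a^\beta$. $\square$

## 3. Almost sure bounds for the linear error

Put $R^n_s=\|D^n_s\|_{H^{-\alpha}}+\|D^n_s\|_{L^2}^2$.

**Lemma 3.** *There is a constant $C=C(c)$ such that almost surely, for all sufficiently large $n$,*
$$\max_{\Lambda_n\times\Pi_n}|D^n|\le C\sqrt{\frac{\log n}{n}},\qquad\max_{t\in\Lambda_n}\|D^n_t\|_{B^{-1/2}}\le C\,\frac{\sqrt{\log n}}{n},\tag{7}$$
$$\sup_{t\le1}\int_0^t(t-s)^{-3/4}R^n_s\,ds\le n^{-\beta}.\tag{8}$$

*Proof.* Lemma 1(b) gives three bounds:
$$\mathbb E|D^n_t(x)|^2\lesssim a,\qquad\mathbb E|\langle D^n_t,\Phi_{j,x}\rangle_n|^2\lesssim2^ja^2,\qquad\mathbb E\Big|\int_{\mathbb T}D^n_t\,e_l\Big|^2\lesssim a^2.\tag{9}$$
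The first holds for all $x\in\mathbb T$, by taking $\varphi=a^{-1}\mathbf 1_{\{\underline x\}}$ and $z=x-\underline x$. The second uses (3). The third follows from Jensen's inequality and the identity
$$\int_{\mathbb T}D^n_t\,e_l=\frac1a\int_0^ae_l(z)\,\langle e_l,D^n_t(\cdot+z)\rangle_n\,dz .$$

Consider the variables $\sqrt n\,D^n_t(x)$ and $n2^{-j/2}\langle D^n_t,\Phi_{j,x}\rangle_n$, for $(t,x)\in\Lambda_n\times\Pi_n$ and $2^j\le2n$. There are $\lesssim n^4$ of them. By (9), they are centred Gaussians with bounded variances. For a suitable $C$, each exceeds $C\sqrt{\log n}$ in modulus with probability $\lesssim n^{-6}$. The Borel–Cantelli lemma gives (7).

Next let $\nu>4$. Minkowski's inequality, the equivalence of Gaussian moments and (9) give
$$\big\|\,\|D^n_s\|_{L^2}^2\big\|_{L^\nu(\Omega)}\lesssim a.$$
Splitting the frequencies at $|l|=n$, they also give
$$\big\|\,\|D^n_s\|_{H^{-\alpha}}^2\big\|_{L^\nu(\Omega)}\lesssim a^2\sum_{|l|\le n}(1+|l|)^{-2\alpha}+n^{-2\alpha}a\lesssim a^{1+2\alpha}.$$
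Hence $\|R^n_s\|_{L^\nu(\Omega)}\lesssim n^{-1/2-\alpha}$. Since $1/2+\alpha>\beta$, we can choose $\nu$ so large that
$$\mathbb E\sum_n\int_0^1(n^\beta R^n_s)^\nu\,ds<\infty .$$
Thus $n^\beta\|R^n\|_{L^\nu(0,1)}\to0$ almost surely. Hölder's inequality now gives (8), because $r^{-3/4}\in L^{\nu/(\nu-1)}(0,1)$ when $\nu>4$. $\square$

## 4. Proof of the theorem

We use two elementary bounds. First, for $0<r\le1$,
$$\|p_r\|_{C^\gamma}\lesssim\sum_l(1+|l|)^{1/2}e^{-\mu_lr}\lesssim r^{-3/4}.\tag{10}$$
Second, Parseval's identity and $0<\alpha<\gamma$ give
$$\|g\|_{H^\alpha}^2\lesssim\|g\|_{L^2}^2+\int_{\mathbb R}\frac{\|g(\cdot+z)-g\|_{L^2}^2}{|z|^{1+2\alpha}}\,dz\lesssim\|g\|_{C^\gamma}^2.\tag{11}$$

Fix an outcome for which $u$ is continuous and satisfies (1), $\sup_{t\le1}\|O_t\|_{C^\gamma}<\infty$, and the conclusion of Lemma 3 holds. Almost every outcome has these properties. The rest of the argument is deterministic, and constants may now depend on the outcome. Since $F(u)$ is bounded, (1) and (10) imply
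$$\sup_{t\le1}\|u_t\|_{C^\gamma}<\infty.\tag{12}$$

**Step 1: cut off $F$.** Let $M=\sup_{[0,1]\times\mathbb T}|u|$. Choose a compactly supported $G\in C^2(\mathbb R)$ equal to $F$ on $[-M-1,M+1]$. Let $U^n$ be the step function produced by (2) with $G$ in place of $F$ and with the same noise increments. Although $G$ depends on the outcome, the algebraic identity (4) holds for $U^n$ and $G$.

Set $w^n=u-U^n-D^n$. Since $F(u)=G(u)$, subtracting (4) from (1) gives
$$\begin{aligned}w^n_t(x)={}&P_t\psi(x)-\Psi^n_t(x)+\int_0^t\!\!\int_{\mathbb T}E_{t,s}(x,y)\,G(U^n_s(y))\,dy\,ds\\&+\int_0^tP_{t-s}\big[G(u_s)-G(U^n_s)\big](x)\,ds.\end{aligned}\tag{13}$$
By Lemmas 2 and 1(a), the first line on the right is $\lesssim n^{-\beta}$ in absolute value.

**Step 2: linearise around $u$.** Since $U^n=(u-D^n)-w^n$, Taylor's formula gives
$$|G(u)-G(U^n)-G'(u)D^n|\le\tfrac12\|G''\|_\infty|D^n|^2+\|G'\|_\infty|w^n| .$$
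Integrate against the probability density $p_r(x-\cdot)$, where $r=t-s$, and use the duality of $H^\alpha$ and $H^{-\alpha}$:
$$\begin{aligned}\big|P_r[G(u_s)-G(U^n_s)](x)\big|\lesssim{}&\|p_r(x-\cdot)G'(u_s)\|_{H^\alpha}\|D^n_s\|_{H^{-\alpha}}\\&+\|p_r\|_\infty\|D^n_s\|_{L^2}^2+\|w^n_s\|_\infty .\end{aligned}$$
The space $C^\gamma$ is an algebra and $G'$ is Lipschitz. So by (10)–(12), the right side is $\lesssim r^{-3/4}R^n_s+\|w^n_s\|_\infty$. Inserting this into (13) and using (8), we get for large $n$
$$\|w^n_t\|_\infty\lesssim n^{-\beta}+\int_0^t\|w^n_s\|_\infty\,ds,\qquad t\in[0,1].$$
For each $n$, the function $t\mapsto\|w^n_t\|_\infty$ is bounded and piecewise continuous. Gronwall's lemma therefore yields
$$\sup_{t\le1}\|w^n_t\|_\infty\lesssim n^{-\beta}.\tag{14}$$

**Step 3: remove the cutoff.** By (7) and (14), for large $n$ we have
$$|U^n|\le M+|D^n|+|w^n|\le M+1\quad\text{on }\Lambda_n\times\Pi_n.$$
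Then $G(U^n)=F(U^n)$, so $U^n$ satisfies the original recursion (2). Hence $U^n=u^n$, and
$$u-u^n=D^n+w^n\quad\text{for all large }n.\tag{15}$$

**Step 4: take the Besov norm.** By (3) and the Cauchy–Schwarz inequality, every grid function $f$ satisfies
$$\|f\|_{B^{-1/2}}\le\sqrt5\,\|f\|_\infty,\qquad\|f\|_{B^\theta}\le(2n)^{\theta+1/2}\|f\|_{B^{-1/2}}\quad(\theta\ge-\tfrac12).\tag{16}$$
Define the random variable
$$\eta=\sqrt2\,\sup_{n}\,n^\beta\max_{t\in\Lambda_n}\|u_t-u^n_t\|_{B^{-1/2}}.$$
Each term of the supremum is finite. By (7), (14), (15) and the first inequality in (16), the terms are bounded for large $n$. Thus $\eta<\infty$ almost surely. For $\theta\in[-1/2,0]$ and all $n$, the second inequality in (16) gives
$$\max_{t\in\Lambda_n}\|u_t-u^n_t\|_{B^\theta}\le\eta\,n^{\theta+1/2-\beta}=\eta\,n^{-1/2+\theta+\varepsilon}.\qquad\blacksquare$$

## 5. A sharper rate

**Corollary.** *In the setting of the theorem, let $\theta\in(-1/2,0]$ and $\varepsilon<1/2+\theta$. Then, with the deterministic constant $C=C(c)$ of Lemma 3, almost surely*
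$$\limsup_{n\to\infty}\frac{n^{1/2-\theta}}{\sqrt{\log n}}\,\max_{t\in\Lambda_n}\|u_t-u^n_t\|_{B^\theta}\le\sqrt2\,C.$$

*Proof.* By (7) and (16), this bound holds with $D^n$ in place of $u-u^n$. By (15), it remains to show that $w^n$ is negligible.

Extend $\chi_j|_K$ periodically with period $2n$. For $y\in\Pi_n$, summation by parts gives
$$|1-e_1(y)|\,|\Phi_{j,0}(y)|\le\sum_{k\in K}|\chi_j(k)-\chi_j(k-1)|\le2+2\int_{\mathbb R}|(\phi^0)'| .$$
Together with $|\Phi_{j,0}(0)|\le2n$, this shows that $a\sum_{y\in\Pi_n}|\Phi_{j,x}(y)|\lesssim\log n$ for $n\ge2$. Since $\theta\le0$, (14) now gives
$$\max_{t\in\Lambda_n}\|w^n_t\|_{B^\theta}\lesssim n^{-\beta}\log n.$$
This is $o(n^{\theta-1/2})$, because $\beta=1-\varepsilon>1/2-\theta$. $\square$
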